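\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Mp}{M_{\mathsf{proj}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Maximal almost rigid modules over string algebras}
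\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard, Coelho Sim\~oes, Gunawan and Schiffler proved that a maximal almost rigid module over a gentle algebra $\kb Q/I$ has $|Q_0|+|Q_1|$ indecomposable summands. We find the optimal form of this result for arbitrary string algebras. The number of summands is at least $|Q_0|+|Q_1|$ and at most $|Q_0|+3|Q_1|+3d-2$, where $d$ is the number of vertices of degree four, and both bounds are attained. In particular, the largest possible number over a string algebra with $n$ simple modules is $10n-2$.

We classify the string algebras over which the gentle formula always holds, and we characterize the modules attaining the lower bound by the derived category of their endomorphism algebra. When $d=0$, we determine all the numbers that occur.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

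\section{Introduction}

\subsection{Maximal almost rigid modules}
A basic direct sum of string modules is \emph{almost rigid} if every nonsplit extension between two of its indecomposable summands has an indecomposable middle term. The notion is due to Barnard, Gunawan, Meehan and Schiffler \cite{BGMS}, who showed that in Dynkin type $\mathbb A$ the maximal almost rigid (MAR) modules correspond to the triangulations of a polygon.

Barnard, Coelho Sim\~oes, Gunawan and Schiffler \cite{BCGS} extended this to every gentle algebra $\kb Q/I$, using the surface model of \cite{BCS21}. They identified the MAR modules with the permissible triangulations and deduced that each has $|Q_0|+|Q_1|$ summands \cite[Theorem 1.2 and Corollary 1.3]{BCGS}. They also showed that the endomorphism algebras of these modules lie in one derived equivalence class \cite[Theorem 1.4]{BCGS}.

Br\"ustle, Hanson, Roy and Schiffler \cite{BHRS} later realized the MAR modules of type $\mathbb A$ as the tilting modules of a nonstandard exact structure, and discussed a gentle example. Chang \cite{Chang} used the surface model to count the summands of maximal rigid modules over gentle algebras.

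\subsection{String algebras}
The definition of almost rigidity applies without change to the string algebras of Butler and Ringel \cite{BR}. These also have a surface model \cite{BCS24}. However, their MAR modules cannot correspond to the triangulations of one surface. Already a quiver of type $\mathbb A_4$ with one cubic relation has MAR modules with $7$ and with $8$ summands, see Section~\ref{ex:small}. Thus the geometric argument gives neither a lower nor an upper bound, and even the existence of MAR modules needs a new proof.

\subsection{Main results}
Let $A=\kb Q/I$ be a string algebra, with $Q$ connected and $Q_1\neq\emptyset$. Let $d$ be the number of vertices of degree four. We write $|T|$ for the number of isomorphism classes of indecomposable summands of $T$.

\begin{theorem}\label{thm:A}
Every almost rigid $A$-module is a summand of an MAR module, and every MAR module $T$ satisfies
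\[
|Q_0|+|Q_1|\ \le\ |T|\ \le\ |Q_0|+3|Q_1|+3d-2\ \le\ 10|Q_0|-2 .
\]
For all $n\ge1$ and $0\le d\le n$, the middle inequality is an equality for some MAR module over a string algebra with $n$ vertices, $n+d$ arrows and $d$ vertices of degree four.
\end{theorem}

Taking $d=n$ shows that $10n-2$ is the exact maximum for every $n$. The upper bound does not depend on the relations, and it applies in particular to all rigid modules.

Our second result gives the exact range of validity of the gentle formula.

\begin{theorem}\label{thm:B}
Every MAR $A$-module has $|Q_0|+|Q_1|$ summands if and only if both of the following hold.
\begin{enumerate}[(a)]
\item Every minimal relation has length two or is a power of a loop.
\item Every vertex of degree four is the middle vertex of a nonzero path $\gamma\delta$, where $\gamma$ and $\delta$ are distinct arrows.
\end{enumerate}
\end{theorem}

Gentle algebras satisfy (a) and (b), so we recover \cite[Corollary 1.3]{BCGS} without using a surface. The conditions also hold, for example, for all quadratic string algebras with $d=0$.

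Over an arbitrary string algebra, the MAR modules attaining the lower bound are detected by the module
\[
\Mp=A\oplus\bigoplus_{\alpha\in Q_1}P(s(\alpha))/\alpha A .
\]
For gentle algebras this is the module of the same name in \cite{BCGS}.

\begin{theorem}\label{thm:C}
An MAR module $T$ has $|Q_0|+|Q_1|$ summands if and only if $\End_AT$ is derived equivalent to $\End_A\Mp$.
\end{theorem}

Finally, say that a path $p$ \emph{links to} a path $q$ if $p=p_1e$ and $q=eq_1$, where $p_1$ and $q_1$ are nontrivial and $p_1eq_1\notin I$. The path $e$ may be trivial. A set of nontrivial nonzero paths is \emph{unlinked} if none of its members links to itself or to another member.

\begin{theorem}\label{thm:D}
If $d=0$, the numbers of summands of the MAR $A$-modules are exactly the numbers $|Q_0|+|\cP|$, where $\cP$ is a maximal unlinked set.
\end{theorem}

The idea of expressing almost rigidity by an exact structure comes from \cite{BHRS}. We use the sequences on which the rank of every arrow is additive. The lower bound then follows from Bongartz's construction \cite{Bon} and two-term silting theory \cite{AIR}. For the upper bound we adapt the principle that a multicurve is determined by its weights on a train track \cite{PH}. This reduces the problem to an extremal problem on families of intervals, which we solve.

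\subsection{Future directions}
Theorem~\ref{thm:exact} gives a formula for $|T|$ whenever the maximal directed substrings of $T$ form an unlinked set. For the remaining MAR modules, which exist only if $d>0$, we prove the bounds above but no exact formula. It would be interesting to find one, and to describe these modules in the model of \cite{BCS24}.

\subsection{Structure of the article}
Section~\ref{sec:back} fixes notation. In Section~\ref{sec:mar} we compute extensions between string modules and show that almost rigidity is a relative rigidity. Section~\ref{sec:lower} contains the lower bound and Theorem~\ref{thm:C}, and Section~\ref{sec:upper} the upper bound. Theorems~\ref{thm:B} and~\ref{thm:D} are proved in Section~\ref{sec:exact}. The examples in Section~\ref{sec:ex} complete the proof of Theorem~\ref{thm:A}.

\section{Background on string algebras}\label{sec:back}

\subsection{Strings and bands}
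The field $\kb$ is algebraically closed. Modules are finite dimensional right modules, and paths are composed from left to right. A loop contributes two to the degree of its vertex. Let $I$ be an admissible ideal generated by paths, and call a path \emph{zero} if it lies in $I$. Then $A=\kb Q/I$ is a \emph{string algebra} if
\begin{enumerate}[(S1)]
\item at most two arrows start and at most two arrows end at each vertex;
\item for each arrow $\alpha$, there is at most one arrow $\beta$ with $\alpha\beta\ne0$ and at most one arrow $\gamma$ with $\gamma\alpha\neq0$.
\end{enumerate}
By (S2), a nontrivial nonzero path is determined by its length together with its first or its last arrow. A \emph{minimal relation} is a zero path whose proper subpaths are nonzero.

A \emph{string} is a reduced walk $w$ in $Q$ such that neither $w$ nor $w^{-1}$ contains a zero path. A nontrivial string differs from its inverse. The string module $X=M(w)$ has a coefficient quiver $\Gamma(X)$ of type $\mathbb A$, labelled by $Q$, whose vertices form a basis of $X$. A vertex of $\Gamma(X)$ is a \emph{hill} if two arrows start there and a \emph{valley} if two arrows end there. A \emph{piece} of $X$ is a maximal directed subpath of $\Gamma(X)$ of positive length. We often identify a piece with the path labelling it.

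By \cite{BR}, every indecomposable module is a string module or a band module. We need two facts about the latter. First, a module whose coefficient quiver is a non-oriented cycle, labelled by a cyclic string that is not a proper power, is a band module and hence indecomposable. Second, band modules lie in homogeneous tubes, so each has a nonsplit self-extension whose middle term is a sum of band modules.

\subsection{Rank exact sequences}
For a module $X$, put $\chi(X)=\dim X-\sum_{\alpha\in Q_1}\rk X_\alpha$. This is $1$ on string modules and $0$ on band modules, so $\chi$ counts string summands. For an exact sequence $0\to X\to Y\to Z\to0$, the snake lemma gives connecting maps $\partial_\alpha\colon\ker Z_\alpha\to\coker X_\alpha$, and
\begin{equation}\label{eq:chi}
\chi(Y)=\chi(X)+\chi(Z)-\sum_{\alpha\in Q_1}\rk\partial_\alpha .
\end{equation}
We call the sequence \emph{rank exact} if all $\partial_\alpha$ vanish. Such sequences form a subspace $\cE(Z,X)$ of $\Ext^1(Z,X)$.

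Since $\ker Z_\alpha=\Hom(P(s(\alpha))/\alpha A,Z)$, a sequence is rank exact if and only if it stays exact under $\Hom(\Mp,-)$. Hence these sequences form an exact structure \cite{AS,DRSS}. In particular, a rank exact sequence induces, for every $U$, an exact sequence
\[
\Hom(U,Y)\to\Hom(U,Z)\to\cE(U,X)\to\cE(U,Y)\to\cE(U,Z),
\]
and dually in the other variable. The modules $P(v)$ and $P(s(\alpha))/\alpha A$ are string modules with simple top. They are distinguished by their top and by the set of arrows leaving it. Therefore
\begin{equation}\label{eq:Mproj}
\cE(\Mp,-)=0\qquad\text{and}\qquad|\Mp|=|Q_0|+|Q_1| .
\end{equation}

\section{Maximal almost rigid modules}\label{sec:mar}

\begin{definition}[{\cite[Definition 3.1]{BCGS}}]
A basic module $T$ is \emph{almost rigid} if it is a sum of string modules and, for all indecomposable summands $X,Z$ of $T$, every nonsplit exact sequence $0\to X\to Y\to Z\to 0$ has $Y$ indecomposable. It is \emph{maximal almost rigid} if it is not a proper summand of an almost rigid module.
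\end{definition}

\subsection{Extensions between string modules}
Over gentle algebras, $\Ext^1$ between string modules has a basis of arrow and overlap extensions \cite{CPS,BDMTY}. We need a version for arbitrary relations.

Let $\tQ$ be the universal covering tree of $Q$, and call a path in $\tQ$ zero if its label is zero. A \emph{lift} of a string module $X$ is a label-preserving embedding of $\Gamma(X)$ in $\tQ$. It is determined by the image of one vertex. Let $Z$ and $X$ be string modules and fix a lift $\tZ$ of $Z$.

\begin{definition}
Suppose that a lift $\tX$ meets $\tZ$. The intersection $e$ is a segment, called an \emph{overlap} of $(Z,X)$. An \emph{entering} arrow is an arrow of $\tZ$, not in $e$, that ends in $e$. A \emph{leaving} arrow is an arrow of $\tX$, not in $e$, that starts in $e$. Both kinds are called \emph{active}.

Let $G(e)$ be the bipartite graph on the active arrows in which an entering and a leaving arrow are adjacent if some zero path in $\tZ\cup\tX$ contains both. The overlap is a \emph{crossing} if $G(e)$ has at least two components.
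\end{definition}

\begin{proposition}\label{prop:ext}
We have $\cE(Z,X)\neq0$ if and only if $(Z,X)$ has a crossing. A complement of $\cE(Z,X)$ in $\Ext^1(Z,X)$ has a basis consisting of the \emph{arrow extensions}, in which one arrow from $\Gamma(Z)$ to $\Gamma(X)$ joins these quivers into a string.
\end{proposition}

\begin{proof}
An extension is given by linear maps $c_\alpha\colon Z_{s(\alpha)}\to X_{t(\alpha)}$ such that
\[
\sum_i c_{a_i}(za_1\cdots a_{i-1})\,a_{i+1}\cdots a_\ell=0
\]
for all $z$ and all zero paths $a_1\cdots a_\ell$. These cocycles are taken modulo the coboundaries $c_\alpha(z)=h(z\alpha)-h(z)\alpha$, where $h_v\colon Z_v\to X_v$ are linear maps.

The matrix entry of $c_\alpha$ at basis vectors $(z,x)$ determines a lift $\tX$, by placing $x$ at the end of the arrow $\alpha$ starting at $z$. The entry of $h$ at $(z,x)$ determines the lift that places $x$ at $z$. Each coordinate of the equations above involves only one lift. Hence $\Ext^1(Z,X)$ is a direct sum over the lifts $\tX$. For a fixed lift, a cocycle is a function on the arrows of $\tQ$ with source in $\tZ$ and target in $\tX$, whose sum along each zero path from $\tZ$ to $\tX$ vanishes.

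Suppose that $\tZ$ and $\tX$ are disjoint. There is at most one such arrow, and there are no coboundaries. The summand is nonzero exactly when this arrow exists and creates no zero path. The union is then a string, since three arrows at one vertex would create a zero path by (S1) and (S2).

Suppose that $\tZ$ and $\tX$ meet in $e$. The arrows in question are those of $e$ and the active ones. Subtracting a coboundary, we may assume that $c$ vanishes on $e$. Now change the sign of $c$ on the leaving arrows. The remaining coboundaries become the constant functions on the active arrows. A zero path from $\tZ$ to $\tX$ lies in neither of them, so it contains exactly one entering and one leaving arrow. The cocycle condition therefore says that $c$ is constant on each component of $G(e)$. Thus the summand is nonzero if and only if $e$ is a crossing.

Finally, $\partial_\alpha$ consists of the entries $(z,x)$ of $c_\alpha$ with $z\alpha=0$ and $x\notin X\alpha$. These are exactly the entries belonging to disjoint lifts. So $\cE(Z,X)$ is the sum of the summands belonging to overlaps.
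\end{proof}

\begin{lemma}\label{lem:ends}
Let $e$ be an overlap with at least one arrow. Let $u$ be an end of $e$ that carries an active arrow, and let $f$ be the arrow of $e$ at $u$. Then one of the following holds.
\begin{enumerate}[(E1)]
\item $f$ ends at $u$, the vertex $u$ is a sink of $\tZ$, and the piece of $\tX$ through $f$ continues beyond $u$.
\item $f$ ends at $u$, and $u$ is a valley of $\tZ$ and an end of $\tX$.
\item $f$ starts at $u$, the vertex $u$ is a source of $\tX$, and the piece of $\tZ$ through $f$ begins before $u$.
\item $f$ starts at $u$, and $u$ is a hill of $\tX$ and an end of $\tZ$.
\end{enumerate}
The overlap is a crossing if and only if both ends carry an active arrow, with one exception. If $e$ is a directed path with ends of types (E3) and (E1), so that $\tZ$ and $\tX$ have pieces $p_1e$ and $eq_1$, then it is a crossing if and only if $p_1eq_1\ne0$.
\end{lemma}

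\begin{proof}
Suppose that $f$ ends at $u$; the other case is dual. If there is a leaving arrow $b$ at $u$, then $fb\ne0$. By (S2), $\tZ$ has no arrow starting at $u$, which gives (E1). Moreover, an entering arrow $c$ at $u$ satisfies $cb=0$ and is adjacent to $b$. If there is only an entering arrow, we are in case (E2).

So the active arrows at one end lie in one component of $G(e)$. A path containing active arrows at both ends exists only in the exceptional case, and it is then a subpath of $p_1eq_1$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Z,X$ be string modules with $\cE(Z,X)=0$.
\begin{enumerate}[(1)]
\item If $Z$ has a valley over $v$, then $X\not\cong S(v)$. If $X$ has a hill over $v$, then $Z\not\cong S(v)$.
\item Suppose that a piece $p=p_1e$ of $Z$ links to a piece $q=eq_1$ of $X$. Then $e$ is trivial, $p$ ends in a valley and $q$ starts in a hill. The other pieces $p'$ and $q'$ at this valley and this hill satisfy $p'q'=0$.
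\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, there would be an overlap with exactly two active arrows, both of the same kind. This is a crossing.

For (2), choose lifts in which the two copies of $e$ coincide. The overlap is exactly $e$, and it is trivial by Lemma~\ref{lem:ends}. The last arrow of $p$ and the first arrow of $q$ are not adjacent in $G(e)$. Since $G(e)$ is connected and bipartite, there must be a second entering arrow and a second leaving arrow, and these must be adjacent.
\end{proof}

\subsection{Almost rigidity as relative rigidity}

\begin{theorem}\label{thm:rigid}
A basic module $T$ is almost rigid if and only if $\cE(T,T)=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:chi}, a band module has a nonsplit rank exact self-extension, and a rank exact extension of two string modules has two string summands. It remains to show that if $Z,X$ are string modules with $\cE(Z,X)=0$, then the middle term $Y$ of a nonsplit extension is indecomposable.

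Call $(z,\alpha)$ an \emph{exit} of $Z$ if attaching to $\Gamma(Z)$ a new arrow $\alpha$ starting at $z$ gives a string. Define the \emph{entrances} of $X$ dually. There are at most two of each. By Proposition~\ref{prop:ext}, the extension is a linear combination of arrow extensions. Its cocycle is thus a nonzero matrix $(c_{ij})$, with rows indexed by exits and columns by entrances.

Suppose that there are two exits $(z_1,\alpha)$ and $(z_2,\alpha)$ with the same arrow. Then $z_1$ and $z_2$ are the two ends of $Z=M(w)$, and both $\alpha^{-1}w$ and $\alpha^{-1}w^{-1}$ are strings. By (S1) and (S2), the first letter in which they differ is direct in one and inverse in the other. Say it is direct when we read from $z_1$. The common initial part of $w$ and $w^{-1}$ is then a proper quotient of $Z$ at the end $z_1$ and a proper submodule at the end $z_2$. The resulting endomorphism $\varphi$ is nilpotent. It sends $z_1$ to $z_2$, sends no other basis vector to $z_2$, and sends none to $z_1$. Pulling back along the automorphism $1+\lambda\varphi$ adds $\lambda$ times row $2$ to row $1$, without changing $Y$ up to isomorphism. Dually, if two entrances have the same arrow, we can number them so that multiples of column $2$ may be added to column $1$.

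Two nonzero entries in one column force the exits to have the same arrow, and similarly for rows. If $c_{22}\ne0$, we can therefore clear $c_{12}$ and $c_{21}$. If $c_{22}=0$ and one of $c_{12},c_{21}$ is nonzero, we can clear $c_{11}$. So we may assume that each row and each column has at most one nonzero entry. If only one entry remains, $Y$ is a string module.

Otherwise the coefficient quiver of $Y$ is a cycle, made of $\Gamma(Z)$, $\Gamma(X)$ and two arrows from the former to the latter. It suffices to show that no nontrivial rotation preserves its labels. Such a rotation would move the proper arc $\Gamma(X)$ to an arc meeting $\Gamma(Z)$. Unroll the cycle to a line in $\tQ$, which contains no zero path. On this line we find lifts $\tZ$ and $\tX$ that meet. The two arrows of the line next to $\tZ$ point away from $\tZ$, and the two next to $\tX$ point towards $\tX$. Hence the lifts share neither their left nor their right end, and both arrows next to the overlap are active. As there is no zero path, the overlap is a crossing, a contradiction.
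\end{proof}

\begin{remark}
Even over a gentle algebra, two arrow extensions can occur without overlaps when $Z$ and $X$ are not both simple. An example is $Z=S(1)$ and $X=P(2)$ over the path algebra with arrows $1\to2\to3$ and $1\to3$. This case is missing from \cite[Lemma 3.3]{BCGS}. The proof above shows that the consequence drawn there, \cite[Proposition 3.4]{BCGS}, remains true.
\end{remark}

\section{The lower bound and endomorphism algebras}\label{sec:lower}

\begin{proposition}\label{prop:bongartz}
Let $T$ be an MAR module and let $R$ be an almost rigid module with $\cE(R,T)=0$. Then $|R|\le|T|$, with equality if and only if $\End_AR$ and $\End_AT$ are derived equivalent.
\end{proposition}

\begin{proof}
A basis of $\cE(T,R)$ gives a rank exact sequence
\[
0\to R\to Y\xrightarrow{\ \pi\ }T'\to0
\]
with $T'\in\add T$ and $\Hom(T,T')\to\cE(T,R)$ surjective. The long exact sequences give in turn $\cE(T,Y)=0$, $\cE(Y,T)=0$, $\cE(R,Y)=0$ and $\cE(Y,Y)=0$. By Theorem~\ref{thm:rigid} and the maximality of $T$, we have $Y\in\add T$.

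Consider the two-term complex $C=(Y\to T')$ in $K^b(\add T)\simeq K^b(\operatorname{proj}\End_AT)$. Let $f\colon Y\to T'$ be any map. Its restriction to $R$ lifts along $\pi$, since $\cE(R,R)=0$. The lift extends to a map $g\colon Y\to Y$, since $\cE(T',Y)=0$. Then $f-\pi g$ factors through $\pi$. Thus $\Hom(C,C[1])=0$. Also $\Hom(C,C[-1])=0$, because $\pi$ is surjective.

Restriction to $R$ defines a homomorphism $\End(C)\to\End_AR$. It is surjective because $\cE(T',Y)=0$. If a chain map $(g,g')$ vanishes on $R$, then $g=h\pi$ for some $h\colon T'\to Y$. It follows that $g'=\pi h$, so the chain map is null-homotopic. Hence $\End(C)\cong\End_AR$ and $|C|=|R|$.

By \cite[Proposition 3.3]{AIR}, a two-term presilting complex over a finite dimensional algebra $\Lambda$ has at most $|\Lambda|$ nonisomorphic indecomposable summands, with equality exactly when it is silting. So $|R|\le|T|$. If equality holds, then $C$ is a tilting complex, and \cite{Ric} gives the derived equivalence. Conversely, derived equivalent algebras have the same number of simple modules.
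\end{proof}

By \eqref{eq:Mproj} we may take $R=\Mp$. This proves the lower bound of Theorem~\ref{thm:A}, as well as Theorem~\ref{thm:C}.

\section{The upper bound}\label{sec:upper}

In this section $T$ is an almost rigid module. Let $\cP(T)$ be the set of paths that occur as pieces of its summands. Let $D(T)$ be the set of vertices over which $T$ has both a hill and a valley. These vertices have degree four.

\subsection{Weights}
Let $U\in\add T$, and let $\Gamma(U)$ be the disjoint union of the coefficient quivers of its summands, with multiplicities. The \emph{weights} of $U$ are the following numbers:
\begin{itemize}
\item for each path $p$, the number $m_p$ of pieces labelled $p$;
\item for each vertex $v$, the numbers $a_v$, $h_v$, $s_v$ of valleys, hills and isolated vertices over $v$.
\end{itemize}

\begin{proposition}\label{prop:weights}
A module $U\in\add T$ is determined by its weights. Consequently the weight vectors of the indecomposable summands of $T$ are linearly independent, and
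\begin{equation}\label{eq:count}
|T|\le|Q_0|+|\cP(T)|+|D(T)| .
\end{equation}
\end{proposition}

\begin{proof}
Call a nonnegative matrix with ordered rows and columns a \emph{staircase} if it has no two nonzero entries at positions $(x,y)$ and $(x',y')$ with $x<x'$ and $y<y'$. A staircase is determined by its row and column sums. Indeed, the entry in the first row and last column must be the smaller of the two corresponding sums. This determines that row or that column, and we continue by induction.

For a nontrivial string $w$, an \emph{occurrence} of $w$ is a label-preserving embedding of $\Gamma(M(w))$ in $\Gamma(U)$ whose image is a union of pieces. Let $\nu(w)$ be the number of occurrences. We show that the weights determine $\nu(w)$, by induction on the number of pieces of $w$. For one piece $p$, this number is $m_p$.

\emph{Two pieces.} Let $\alpha,\gamma$ be distinct arrows ending at $v$. Form the matrix whose entry $(x,y)$ counts the non-isolated sinks over $v$ at which the pieces ending with $\alpha$ and $\gamma$ have lengths $x$ and $y$. Length $0$ means that the piece is absent. The sum of a row $x>0$ is a weight $m_p$. The sum of row $0$ is $\sum m_p-a_v$, where $p$ runs over the paths ending with $\gamma$. The column sums are similar.

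Suppose that the entries $(x,y)$ and $(x',y')$ are nonzero, with $x<x'$ and $y<y'$. Let them be realized in summands $X$ and $Z$ respectively, and align the two sinks. The overlap consists of the pieces of $X$ at the sink, and both of its ends carry an entering arrow. If it is directed, it ends at a sink of $X$, so we are not in the exceptional case of Lemma~\ref{lem:ends}. It is therefore a crossing, which is impossible. So the matrix is a staircase and is determined by the weights. Hills are treated dually.

\emph{Induction step.} Let $w$ have $k\ge1$ pieces, and suppose that $\nu$ is known on strings with at most $k+1$ pieces. Form the matrix whose entry $(x,y)$ counts the occurrences of $w$ whose adjacent pieces on the left and right have lengths $x$ and $y$. By (S1) and (S2), these pieces are determined by their lengths. The row and column sums are known by induction; for row $0$ and column $0$, subtract the others from $\nu(w)$. On each side, order the lengths increasingly if that end of $w$ is a sink, and decreasingly if it is a source.

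Suppose again that $(x,y)$ and $(x',y')$, with $x<x'$ and $y<y'$ in these orders, are realized in $X$ and $Z$. Align the occurrences of $w$. The overlap consists of $w$ and the shorter adjacent piece on each side. On a side where $w$ ends in a sink, $Z$ has the longer piece and provides an entering arrow. On a side where $w$ ends in a source, $X$ provides a leaving arrow. If the overlap is directed, it equals $w$ and starts at a source of $Z$, so we are not in the exceptional case. Hence it is a crossing, which is impossible.

So this matrix is also a staircase, and the weights determine it. This gives $\nu$ on strings with $k+2$ pieces. Moreover, its entry $(0,0)$ is the multiplicity of $M(w)$ in $U$. The multiplicities of the simple modules are the $s_v$, so $U$ is determined.

The weights are additive integers. A linear relation among the weight vectors would thus give two nonisomorphic modules in $\add T$ with equal weights. Finally, by Lemma~\ref{lem:local}(1), two of $a_v,h_v,s_v$ are nonzero on $T$ if $v\in D(T)$, and at most one is nonzero otherwise. This gives \eqref{eq:count}.
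\end{proof}

\subsection{Counting pieces}
Declare $\beta$ to be the successor of $\alpha$ if $\alpha\beta\ne0$. By (S2), this partitions $Q_1$ into finite sequences and cycles, which we call \emph{threads}. Every nontrivial nonzero path runs along one thread.

We number the \emph{positions} along a finite thread with $N$ arrows by $0,\dots,N$. We unroll a cyclic thread with $N$ arrows, so that its positions are the integers. Paths along the thread become intervals $[i,j]$ with $i<j$. In the cyclic case, everything is counted modulo translation by $N$.

Call an interior position \emph{marked} if it lies over a vertex of $D(T)$. By Lemma~\ref{lem:local}(2), the family $\cJ$ of intervals representing elements of $\cP(T)$ on a given thread has the following property.
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{If $[i,j],[k,l]\in\cJ$, with $i<k\le j<l$ and $[i,l]$ nonzero, then $k=j$ and this position is marked.}
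\end{equation}

\begin{lemma}\label{lem:intervals}
If the thread has $N$ arrows and $t$ marked positions, then $|\cJ|\le3N+t-2$. If the thread is finite and is itself a nonzero path, then $|\cJ|\le N+t$.
\end{lemma}

\begin{proof}
We use two counting arguments.

(A) Consider a subfamily in which any two members that meet have nonzero union. By \eqref{eq:star}, two members are nested, are disjoint, or meet in one marked position. A \emph{site} is a unit interval or a marked position. A member \emph{covers} the unit intervals it contains and the marked positions in its interior.

Every member covers a site that no smaller member covers. Indeed, if the smaller members cover all its unit intervals, then the maximal ones subdivide it, and we take a point of subdivision. The members covering a given site form a chain. Hence the subfamily has at most as many members as there are covered sites. This proves the second assertion.

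(B) Consider a nonempty subfamily in which $i'<j'$ whenever $[i,j']$ and $[i',j]$ are members properly contained in a member $[i,j]$. By \eqref{eq:star}, such a triple cannot then exist. So each member is the shortest one with its left end or the shortest one with its right end. A member of minimal length is both. Hence the size of the subfamily is less than the number of its left ends plus the number of its right ends.

\emph{Finite threads.} Divide the positions from left to right into blocks $B_1,\dots,B_r$, each as long as possible subject to spanning a nonzero path. By (A), at most $N+1-r+t$ members lie within blocks. By the maximality of the blocks, every other member starts in some $B_s$, not at its first position, and ends in $B_{s+1}$. By (B), there are at most $|B_s|+|B_{s+1}|-2$ such members for each $s$. Since $|B_1|\ge2$ and $|B_r|\ge1$, we get
\begin{equation}\label{eq:blocks}
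|\cJ|\le 3N+t+5-3r-|B_1|-|B_r|\le3N+t+2-3r .
\end{equation}
This suffices if $r\ge2$. If $r=1$, then $|\cJ|\le N+t\le3N+t-2$.

\emph{Cyclic threads with a zero interval of length $2N$.} We may assume that $[0,2N]$ is zero. Apply \eqref{eq:blocks} to the members inside $[0,2kN]$, without identifying translates. No block contains two multiples of $2N$, so $r\ge k+1$. Nonzero paths have bounded length, so there is a constant $c$ such that
\[
(2k-c)\,|\cJ|\le 2k(3N+t)-3k
\]
for all $k$. Letting $k\to\infty$ gives $|\cJ|\le3N+t-\frac32$, and $|\cJ|$ is an integer.

\emph{Cyclic threads in which all intervals of length $2N$ are nonzero.} Call a member \emph{small} if its length is at most $N$, and \emph{large} otherwise. Argument (A) applies to the small members. If $[i,j]$ is a maximal small member, then either $[j,j+1]$ is an uncovered site, or a small member starts at $j$. In the second case $j$ is marked and uncovered. So there are at most $N+t-1$ small members.

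If $[i,j']$ is large, then \eqref{eq:star}, applied to it and its translate by $N$, shows that $[i,j'+N]$ is zero. So if large members $[i,j']$ and $[i',j]$ lie in a member $[i,j]$, then $j<j'+N$, and hence $i'<j-N<j'$. By (B), there are at most $2N-1$ large members. Adding the two bounds finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
If $A$ has $\theta$ threads, then every almost rigid module $T$ satisfies
\[
|T|\le|Q_0|+3|Q_1|+3|D(T)|-2\theta .
\]
\end{theorem}

\begin{proof}
The interior positions over $v$ correspond to the nonzero paths of length two through $v$, and there are at most two of these. Summing Lemma~\ref{lem:intervals} over the threads gives $|\cP(T)|\le3|Q_1|+2|D(T)|-2\theta$. Now use \eqref{eq:count}.
\end{proof}

We have $\theta\ge1$, $|D(T)|\le d\le|Q_0|$ and $|Q_1|\le2|Q_0|$. This gives the upper bounds of Theorem~\ref{thm:A}. It also shows that every almost rigid module can be completed to an MAR module.

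\section{Exact numbers of summands}\label{sec:exact}

\subsection{Modules with prescribed pieces}

\begin{proposition}\label{prop:R}
Let $\cP$ be an unlinked set. Let $D$ be a set of vertices of degree four such that every arrow ending in $D$ is the last arrow of a member of $\cP$, and every arrow starting in $D$ is the first arrow of a member of $\cP$. Then there is an almost rigid module $R$ with
\[
\cP(R)=\cP\qquad\text{and}\qquad|R|=|Q_0|+|\cP|+|D| ,
\]
such that $\cE(R,X)=0$ for every string module $X$ with pieces in $\cP$, other than the $S(v)$ with $v\in D$.
\end{proposition}

\begin{proof}
For each vertex $v$, divide the members of $\cP$ starting at $v$ into two possibly empty sets according to their first arrow. Add the trivial path at $v$ to both. Call the resulting sets $L_v$ and $L_v'$ the \emph{sides} of $v$. Let $R$ be the sum of the following modules.
\begin{enumerate}[(i)]
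\item For each $v$, the modules $M(q^{-1}q')$ with $q\in L_v$ and $q'\in L'_v$, where at least one of $q,q'$ is the longest path of its side.
\item For each $v\in D$, the module $M(q^{-1}p\,p'^{-1}q')$. Here $p$ and $p'$ are the shortest members of $\cP$ ending with the two arrows into $v$. The path $q$ is the longest in the side of $s(p)$ not containing $p$, and $q'$ is defined likewise from $p'$.
\end{enumerate}
There are $\sum_v(|L_v|+|L_v'|-1)=|\cP|+|Q_0|$ modules of type (i). All the listed modules are nonisomorphic, $\cP(R)=\cP$, and no $S(v)$ with $v\in D$ is listed. By Theorem~\ref{thm:rigid}, it remains to prove the last assertion. Let $Z$ be a summand of $R$ and suppose that $e$ is a crossing of $(Z,X)$.

Suppose that $e$ is a vertex, and let $c$ be an entering and $b$ a leaving arrow. Either $cb=0$, or by (S2) the piece through $c$ ends at $e$ and the piece through $b$ starts at $e$. Since $\cP$ is unlinked, $c$ and $b$ are adjacent in both cases. So there are exactly two active arrows, and they are of the same kind. If they are entering, then $Z$ has a valley over some $v\in D$ and $X=S(v)$, which is excluded. If they are leaving, then $Z=S(v)$ and $X$ has a hill over $v$. But then both sides of $v$ contain nontrivial paths, and $S(v)$ is not listed.

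Now let $e$ contain an arrow, and apply Lemma~\ref{lem:ends}. The exceptional case gives no crossing, because $\cP$ is unlinked. For an end $u$, let $g$ be the maximal directed subpath of $e$ at $u$.

If $u$ has type (E3), then $g$ ends at a valley of $Z$, which is either interior to $e$ or an end of type (E2). So $g$ is a piece of $X$ and a proper terminal subpath of $p$ or $p'$. This contradicts the choice of $p$ and $p'$, so type (E3) does not occur.

If $u$ has type (E1), then $g$ starts at a common source of $Z$ and $X$, which is either interior to $e$ or an end of type (E4). So $g$ is a piece of $Z$ that is not the longest of its side. If $u$ has type (E4), then $Z$ uses the trivial path on a side that contains a nontrivial one.

For $Z$ of type (i), which has no valley, the two ends now show that neither $q$ nor $q'$ is the longest of its side. For $Z$ of type (ii), they show that both ends of $e$ are the unique valley of $Z$. Both conclusions are absurd.
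\end{proof}

\begin{theorem}\label{thm:exact}
Let $T$ be an MAR module such that $\cP(T)$ is unlinked. Then $\cP(T)$ is a maximal unlinked set, and
\[
|T|=|Q_0|+|\cP(T)|+|D(T)| .
\]
\end{theorem}

\begin{proof}
Let $\cP\supseteq\cP(T)$ be unlinked, and let $R$ be given by Proposition~\ref{prop:R} for $\cP$ and $D(T)$. By Lemma~\ref{lem:local}(1), $\cE(R,T)=0$. Proposition~\ref{prop:bongartz} gives $|T|\ge|Q_0|+|\cP|+|D(T)|$. Comparing with \eqref{eq:count} proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $d=0$, then $\cP(T)$ is unlinked for every almost rigid $T$, by Lemma~\ref{lem:local}(2). So Theorem~\ref{thm:exact} applies to every MAR module. Conversely, let $\cP$ be a maximal unlinked set, and complete the module $R$ for $\cP$ and $D=\emptyset$ to an MAR module $T$. Then $\cP(T)$ is unlinked and contains $\cP$, so it equals $\cP$.
\end{proof}

\subsection{The range of the gentle formula}

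\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Necessity.} Let $\cP_0$ be the set of nontrivial nonzero paths that have no nonzero extension to the right. It is unlinked, and it has one member starting with each arrow.

Suppose that (a) fails for a minimal relation $a_1\cdots a_\ell$. Then $a_1a_2\ne0$, so $a_1\notin\cP_0$. Also $a_1\ne a_2$, since otherwise (S2) would make the relation a power of a loop. In $\cP_0\cup\{a_1\}$, only $a_1$ could link to a member $q$, and $q$ would start with $a_2$. But then $q\in\cP_0$ starts with $a_2\cdots a_\ell$, so $a_1q=0$. Thus Proposition~\ref{prop:R} applies to $\cP_0\cup\{a_1\}$ and $D=\emptyset$.

Suppose that (b) fails at $v$. An arrow ending at $v$ either has no successor or is its own successor. In both cases one of its powers lies in $\cP_0$. Thus Proposition~\ref{prop:R} applies to $\cP_0$ and $D=\{v\}$.

In either case we obtain an almost rigid module with $|Q_0|+|Q_1|+1$ summands, which can be completed to an MAR module.

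\emph{Sufficiency.} Assume (a) and (b), and let $T$ be an MAR module. A minimal relation along a thread has length at least three. So by (a), every finite thread is a nonzero path and every cyclic thread is a single loop.

Let $v\in D(T)$ and choose $\gamma\delta$ as in (b). This path lies on a finite thread, so every piece ending with $\gamma$ links to every piece starting with $\delta$. Lemma~\ref{lem:local}(2) has two consequences.

First, all these pieces end in valleys or start in hills, respectively. On $\add T$, therefore, $a_v$ is the sum of the $m_p$ with $p$ ending with $\gamma$, and $h_v$ is the sum of the $m_q$ with $q$ starting with $\delta$. Also $s_v=0$. The linear independence in Proposition~\ref{prop:weights} now gives
\begin{equation}\label{eq:refined}
|T|\le|\cP(T)|+|Q_0|-|D(T)| .
\end{equation}
Second, the other two pieces at a valley and a hill over $v$ have zero product. So $v$ lies under exactly one interior position of a finite thread.

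Now consider a cyclic thread, given by a loop $x$ at $v$ with minimal relation $x^\ell$, where $\ell\ge3$. For $1\le j\le\ell-2$, the path $x^j$ links to itself with $e=x^{j-1}$. By Lemma~\ref{lem:local}(2), it can be a piece only if $j=1$, $v\in D(T)$, and the other pieces satisfy $p'q'=0$. But the arrows $\gamma,\delta$ of (b) differ from $x$ by (S2). So $p'$ ends with $\gamma$, $q'$ starts with $\delta$, and $p'q'\ne0$. Hence $x^{\ell-1}$ is the only possible piece on this thread.

Applying the second assertion of Lemma~\ref{lem:intervals} to the finite threads, we get $|\cP(T)|\le|Q_1|+|D(T)|$. With \eqref{eq:refined}, this gives $|T|\le|Q_0|+|Q_1|$. The reverse inequality is the lower bound.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{First example: one cubic relation}\label{ex:small}
Let $Q$ be the quiver $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4$ and let $I=\langle abc\rangle$. The only links are from $a$ to $b$ and from $b$ to $c$. The maximal unlinked sets are $\{b,ab,bc\}$ and $\{a,c,ab,bc\}$. By Theorem~\ref{thm:D}, there are MAR modules with $7$ and with $8$ summands.

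\subsection{Second example: the extremal algebras}
We prove the last assertion of Theorem~\ref{thm:A}. Fix $n\ge1$ and $0\le d\le n$. Put
\[
N=n+d,\qquad m=\begin{cases}N&\text{if }d>0,\\ N-1&\text{if }d=0,\end{cases}\qquad L=m+2N-1 .
\]
Take an oriented cycle with positions $1,\dots,N$ modulo $N$. Mark the $2d$ positions $n-d+1,\dots,N$ and identify them in pairs. The resulting quiver $Q$ has $n$ vertices and $N$ arrows. It has $d$ vertices of degree four, and the others have degree two.

Declare a path nonzero if it runs along the original cycle and has length at most $L$. This defines a string algebra. We call the nonzero paths of length $L$ \emph{long}. They have no nonzero extension on either side.

\subsubsection*{The pieces}
Let $\cP$ consist of the following intervals, up to translation by $N$:
\begin{enumerate}[(1)]
\item $[0,j]$ for $1\le j\le m$, and $[j,j+1]$ for $n-d<j<N$;
\item $[i,L+1]$ for $2\le i\le N$;
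\item the $N$ long paths.
\end{enumerate}
There are $N+2d-1$ intervals of the first kind, so $|\cP|=3N+2d-2$.

We check that \eqref{eq:star} holds for this marking. A long path is properly contained in no nonzero interval, so it plays no role. Two intervals of the first kind are nested, are disjoint, or meet in one marked position. Two intervals of the second kind are nested or have zero union.

It remains to compare $[i,L+1]$ with an interval of the first kind. If the latter starts before $i$ and contains $i$, then either it is some $[0,j]$, and the union is zero, or it is $[i-1,i]$ with $i$ marked. If it contains $L+1$ and ends later, then $d>0$ and it starts at the marked position $L+1=3N$. So \eqref{eq:star} holds.

\subsubsection*{The module}
For $p\in\cP$, define the string $w_p=\ell_1^{-1}p\,\ell_2^{-1}\ell_3$, where the $\ell_i$ are the unique long paths that make this walk reduced. We omit $\ell_1$ if $s(p)$ has degree two. We omit $\ell_2$ and $\ell_3$ if $t(p)$ has degree two, and $\ell_3$ if $s(\ell_2)$ has degree two. Let $T$ be the sum of
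\begin{itemize}
\item the $n-d$ simple modules at the vertices of degree two;
\item the $d$ projective modules at the vertices of degree four;
\item the $N$ modules $M(p)$ with $p$ long;
\item the $|\cP|-N$ modules $M(w_p)$ with $p\in\cP$ not long;
\item for each vertex $v$ of degree four, one module $M(w_p)$ with $p$ long and $t(p)=v$.
\end{itemize}
The modules in the fourth family are distinguished by their unique piece that is not long, and those in the fifth by their valley. Hence all these modules are nonisomorphic, and
\[
|T|=|\cP|+n+d=n+3N+3d-2 .
\]
Their pieces lie in $\cP$, and each of them has the following properties.
\begin{enumerate}[(i)]
\item Every source or sink over a vertex of degree four is an endpoint of a long piece.
\item Every source over a vertex of degree four is a hill, unless the string is a long path.
\item At most one vertex is a valley or the terminal vertex of a piece that is not long. We call it the \emph{special} vertex.
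\end{enumerate}

\begin{proposition}
The module $T$ is maximal almost rigid.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to show that $T$ is almost rigid. Suppose that $e$ is a crossing of two summands $(Z,X)$.

Suppose first that $e$ is a vertex over $v$. If $v$ has degree two, there is one entering and one leaving arrow. Their pieces meet at an unmarked position, so they have zero product by \eqref{eq:star}, and $G(e)$ is connected.

Let $v$ have degree four, so that neither module is simple. If there are two entering arrows or two leaving arrows, then $e$ is a sink of $Z$ and a source of $X$. By (i), some entering arrow is adjacent to all leaving arrows, and some leaving arrow is adjacent to all entering arrows. So $G(e)$ is connected. If there is one entering arrow $c$ and one leaving arrow $b$, then either $cb=0$, or $e$ is a sink of $Z$ and the piece through $c$ is long. Again $G(e)$ is connected.

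So $e$ contains an arrow, and we apply Lemma~\ref{lem:ends}. If one end has type (E4), then $Z$ is a long path starting there, by (ii). The other end can then have neither type (E1) nor type (E2). Hence type (E4) does not occur.

Suppose that $e$ is directed. Its initial vertex has type (E3). Its terminal vertex cannot have type (E1), by \eqref{eq:star}. If it has type (E2), then $e$ is a piece of $X$, and it is long by (i). But $Z$ extends it, a contradiction.

Suppose that $e$ is not directed. An end of type (E2) is the special vertex of $Z$. So is an end of type (E1), because the piece of $Z$ ending there lies in $e$ and is extended by $X$. From an end of type (E3), a directed subpath of $e$ leads to a valley interior to $e$, which is the special vertex of $Z$. By (iii), both ends must have type (E3), and they lead to the same valley. Then $Z$ extends both pieces of $X$ at this valley, so neither is long. This contradicts (i).
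\end{proof}

This completes the proof of Theorem~\ref{thm:A}. For $n=d=1$, the algebra is $\kb\langle x,y\rangle/(x^2,y^2,(xy)^3,(yx)^3)$ and $T$ has $8$ summands. For $d=0$, it is a self-injective Nakayama algebra and $T$ has $4n-2$ summands.

\subsection{Third example: the commutative square}
The lower bound does not extend to special biserial algebras, even if all indecomposable modules are allowed as summands. Let $\Lambda$ be given by the commutative square with paths $1\to2\to4$ and $1\to3\to4$. Put $P=P(1)$ and $J=\operatorname{rad}P$, and let
\[
T=P\oplus P(2)\oplus P(3)\oplus J\oplus S(1)\oplus S(2)\oplus S(3).
\]
The pairs $(Z,X)$ of summands with $\Ext^1(Z,X)\neq0$ are
\[
(S(1),S(2)),\quad(S(1),S(3)),\quad(S(1),J),\quad(S(2),P(3)),\quad(S(3),P(2)).
\]
Each of these spaces is one-dimensional, with indecomposable middle term.

The remaining four indecomposable modules are $S(4)$ and the quotients $P/U$ with $0\neq U\subsetneq J$. They are excluded by the nonsplit sequences
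\[
0\to S(4)\to P(2)\oplus P(3)\to J\to0\qquad\text{and}\qquad 0\to J\to P\oplus J/U\to P/U\to0 .
\]
Thus $T$ is maximal almost rigid with $7$ summands, whereas $|Q_0|+|Q_1|=8$.

\end{document}
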